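\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Log}{Log}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Split Thue Equations With All Parameters Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The split Thue equations
$$(X-a_1Y)\cdots(X-a_nY)\pm Y^n=\pm1$$
have mostly been studied when the $a_i$ depend on one parameter. We allow arbitrary distinct integers $a_i$ and put $A=\max|a_i-a_j|$. For fixed $n\geq3$ and $C$, and for large $A$, we prove that every solution with $2\leq|y|\leq A^C$ lies in one of five explicit families, three cubic and two quartic. Vojta's inequality for points of bounded degree, proofs of which were recently announced, removes the upper bound on $|y|$. For each $n\geq5$, it then follows that only finitely many of these equations, up to translation, have a non-trivial solution. Without Vojta's inequality, we show that only $O(T^\delta)$ equations with $A\leq T$ have a non-trivial solution outside the five families, for every $\delta>0$.
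\end{abstract}

\maketitle

\section{Introduction}

Since the work of Baker \cite{baker}, any single Thue equation can be solved in principle. Infinite families are much harder. Thomas \cite{thomas90} treated the family attached to the simplest cubic fields. Levesque and Waldschmidt \cite{lw} added an exponent as a second parameter, and Hilgart, Premstaller and Ziegler \cite{hpz} solved the resulting family completely. All these proofs start from an explicit system of units of full rank.

In arbitrary degree $n\geq3$, the classical source of such units is the construction of Ankeny, Brauer and Chowla \cite{abc}. It leads to the \emph{split} Thue equation
\begin{equation}\label{eq-main}
F(X,Y)=(X-a_1Y)\cdots(X-a_nY)+\eps Y^n=\pm1,
\end{equation}
where $a_1,\dots,a_n$ are distinct integers and $\eps=\pm1$. We put
$$A=\max_{i,j}|a_i-a_j|$$
and call a solution $(x,y)\in\ZZ^2$ \emph{trivial} if $|y|\leq1$. For $A\geq4$, the trivial solutions are $\pm(1,0)$ and $\pm(a_i,1)$.

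In 1993, Thomas \cite{thomas93} conjectured that there are no other solutions if $a_1=0$ and $a_2,\dots,a_n$ are the values, at a large integer, of fixed monic polynomials of distinct positive degrees. Heuberger \cite{heuberger} proved this under further conditions on the degrees, and Ziegler \cite{ziegler} found cubic counterexamples. Halter-Koch, Lettl, Peth\H{o} and Tichy \cite{hlpt} fixed $a_1,\dots,a_{n-1}$ and let $a_n$ grow, assuming the Lang--Waldschmidt conjecture. Amoroso, Masser and Zannier \cite{amz1,amz2} developed a general method for one-parameter families. The results of \cite{ht,pt} allow several parameters, but only in special ranges. Recently, D.~and G.~Chudnovsky \cite{cc} classified the cubic forms of large discriminant that represent $1$ five times, and obtained the bound of six solutions up to sign for quartic forms of large discriminant.

Here we treat \eqref{eq-main} in every degree, with no relation among the $a_i$ and no condition on their relative sizes.

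Solutions are preserved by permutations of the $a_i$ and by the maps that send $(a_i,\eps,x,y)$ to
$$(a_i+k,\eps,x+ky,y),\qquad(a_i,\eps,-x,-y),\qquad(-a_i,(-1)^n\eps,x,-y).$$
We call solutions \emph{equivalent} if they are related by these operations. For $\eps=1$ there are the following families of solutions.
\begin{equation}\label{eq-table}
\begin{array}{c|c|c|c}
 & n & (a_1,\dots,a_n) & (x,y)\\
\hline
\mathrm{I} & 3 & (0,1,a) & (-1,\ a+1)\\
\mathrm{II} & 3 & (0,a,-a) & (1,\ a^2)\\
\mathrm{III} & 3 & (0,a,a^4-2a) & (1-a^3,\ a^8-3a^5+3a^2)\\
\mathrm{IV} & 4 & (0,1,-1,a) & (-1,\ a)\\
\mathrm{V} & 4 & (0,1,a,-a-1) & (-1,\ a^2+a+1)
\end{array}
\end{equation}
Families I--IV are known (see \cite{bg,survey,ziegler}), while we know of no reference for~V. A non-trivial solution is called \emph{sporadic} if it is not equivalent to an entry of \eqref{eq-table} with $a\in\ZZ$. Thus, for $n\geq5$, all non-trivial solutions are sporadic.

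\begin{theorem}\label{theo-poly}
Let $n\geq3$ and $C>0$. There is a constant $A_0(n,C)$ such that \eqref{eq-main} has no sporadic solution with $|y|\leq A^C$ if $A\geq A_0(n,C)$.
\end{theorem}

To exclude larger solutions, we use the following weak form of Vojta's inequality \cite{vojta} for $\mathbb{P}^1\setminus\{0,1,\infty\}$. Here $h$ is the absolute logarithmic height.

\begin{quote}
$(*)$ For every $r\geq1$ there is a constant $c(r)$ such that, for every number field $E$ of degree at most $r$ and every $z\in E\setminus\{0,1\}$,
$$h(z)\leq c(r)\Big(1+\log|\disc E|+\sum_{\mathfrak p}\log N\mathfrak p\Big).$$
The sum runs over the primes of $E$ at which $z$ or $1-z$ is not a unit.
\end{quote}

Proofs of Vojta's inequality for points of bounded degree have recently been announced by OpenAI and by Alp\"oge; see the account in \cite[Section~1]{mello}. We have not verified them and keep $(*)$ as a hypothesis. Of our three theorems, only the next one depends on it.

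\begin{theorem}\label{theo-all}
Assume $(*)$. For every $n\geq3$ there is a constant $A_0(n)$ such that \eqref{eq-main} has no sporadic solution if $A\geq A_0(n)$. In particular, if $n\geq5$ and $A\geq A_0(n)$, then the only solutions are
$$\pm(1,0),\ \pm(a_1,1),\ \dots,\ \pm(a_n,1).$$
\end{theorem}

Both quartic families contain two $a_i$ with difference $1$. Hence Thomas' conjecture for $n\geq4$ is the restriction of Theorem~\ref{theo-all} to certain curves in the parameter space. The theorem applies equally to linear recurrences, to polynomials in several variables, or to any other parametrization.

Unconditionally, very few of the roughly $T^{n-1}$ equations with $a_1=0$ and $A\leq T$ can be exceptional.

\begin{theorem}\label{theo-count}
Let $n\geq3$ and $\delta>0$. The number of tuples $(a_1,\dots,a_n)$ with $a_1=0$ and $A\leq T$ for which \eqref{eq-main} has a sporadic solution, of any size, is $O_{n,\delta}(T^\delta)$.
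\end{theorem}

Sporadic solutions do occur. An example is $(x,y)=(-63,2294)$ for $(a_1,a_2,a_3)=(0,3,12)$ and $\eps=1$. We do not determine all of them: the proofs use Siegel's theorem, so our constants are ineffective.

The argument has two parts.
\begin{itemize}
\item In Section~\ref{sec-split}, a solution gives a multiplicative relation between units, which we read as a system of equations in $(a_2,\dots,a_n,x,y)$. The main point is that this system has dimension at most one, however many parameters there are. Siegel's theorem then leaves only rational curves.
\item In Section~\ref{sec-curve}, we solve \eqref{eq-main} along these curves. We determine all units by means of divisor theory on a graph. It follows that the $a_i$ have at least $(n-1)/2$ different degrees, and that each new degree makes $x$ larger. A differential argument bounds $x$ from above, and only a few cases with $n\leq6$ remain.
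\end{itemize}
Section~\ref{sec-proofs} completes the proofs.

For $n=3$, our classification is essentially contained in \cite{cc}. Part~E of that paper also passes from bounded relations to curves, and then uses Siegel's theorem and a differential. Our contribution is the case $n\geq4$. Bounding degrees by differentiation goes back to Davenport \cite{davenport} and Osgood \cite{osgood}.

\section{Auxiliary results}

Let $z_1,\dots,z_m$ be distinct elements of a field, and let $g$ be a polynomial of degree at most $m-1$. By Lagrange interpolation, the coefficient of $X^{m-1}$ in $g$ is
\begin{equation}\label{eq-lagrange}
\sum_{j=1}^m\frac{g(z_j)}{\prod_{i\leq m,\,i\neq j}(z_j-z_i)}.
\end{equation}

\begin{lemma}[L\"uroth, see {\cite[Chapter~1]{schinzel}}]\label{lem-luroth}
Let $K$ be a field and $P,Q\in K[X]$, with $P$ non-constant. Then $K(P,Q)=K(g)$ for some $g\in K[X]$, and $P,Q\in K[g]$.
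\end{lemma}

\begin{lemma}[Seidenberg \cite{seidenberg}]\label{lem-seid}
Let $S$ be a Noetherian domain containing $\QQ$. A derivation of the fraction field of $S$ that maps $S$ into itself also maps the integral closure of $S$ into itself.
\end{lemma}

\begin{lemma}[Baker--Norine {\cite[Theorem~3.3]{bn}}]\label{lem-bn}
Consider a connected graph on $\{1,\dots,n\}$ without loops, with $w_{ij}$ edges between $i$ and $j$. For every $E\in\ZZ^n$ there is $b\in\ZZ^n$ such that the numbers
$$E'_j=E_j+\sum_{i\neq j}w_{ij}(b_i-b_j)$$
have one of the following properties:
\begin{itemize}
\item[(a)] $E'_j\geq0$ for all $j$;
\item[(b)] after renumbering the vertices, $E'_j<\sum_{i<j}w_{ij}$ for all $j$.
\end{itemize}
\end{lemma}

\begin{lemma}[Mason \cite{mason}]\label{lem-mason}
Let $z$ be a non-constant function on a smooth projective curve of genus $\mathfrak g$ over $\overline\QQ$. If $S$ contains the zeros and poles of $z$ and $1-z$, then $z$ has degree at most $2\mathfrak g-2+|S|$.
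\end{lemma}

\subsection{Integral points}

For a non-zero Laurent series $z\in\RR((1/t))$, we write $\deg z$ for its largest exponent. By $O(t^k)$ and $o(t^k)$ we denote series of degree at most $k$ and less than $k$, respectively, the zero series included.

We call $\OO\subset\RR((1/t))$ a \emph{Siegel ring} if $\OO=\QQ[t]$, or if
$$\OO=\Big\{\sum c_kt^k\in\QQ(\sqrt r)[t,t^{-1}]:\ c_{-k}=\overline{c_k}\Big\}$$
for a real quadratic field $\QQ(\sqrt r)$ with conjugation $c\mapsto\overline c$. Put $\omega=1$ in the first case and $\omega=\sqrt r$ in the second. A Siegel ring has the following properties:
\begin{itemize}
\item it is integrally closed, being the coordinate ring of a line or a smooth conic;
\item its elements of degree at most $0$ are rational constants, so it has no non-zero element of negative degree;
\item it is stable under the derivation $\omega t\,d/dt$.
\end{itemize}

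\begin{theorem}[Siegel]\label{theo-siegel}
Let $Z$ be an irreducible affine curve over $\QQ$ with infinitely many integral points. Then the integral closure of $\QQ[Z]$ is isomorphic to a Siegel ring.
\end{theorem}

\begin{proof}
The curve is geometrically irreducible of genus $0$. It has either one place at infinity, or two that are conjugate over a real quadratic field (see \cite{abp}). The first case gives $\QQ[t]$. In the second, let $t$ have its only zero and its only pole, both simple, at the two places, and let $t=1$ at some rational point. Then the conjugate of $t$ is $1/t$.
\end{proof}

For Theorem~\ref{theo-count} we need two more results.

\begin{theorem}[Bugeaud--Gy\H{o}ry {\cite[Theorem~3]{bugy}}]\label{theo-bugy}
Let $G\in\ZZ[X,Y]$ be an irreducible form of degree $n\geq3$ whose coefficients are at most $H\geq3$ in absolute value. Let $R$ be the regulator of the field generated by a root of $G(X,1)$. Every integral solution of $G(x,y)=\pm1$ satisfies
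$$\log\max\{|x|,|y|\}\ll_n R\max\{1,\log R\}(R+\log H).$$
\end{theorem}

\begin{theorem}[{\cite[Theorem~3]{ccdn}}]\label{theo-ccdn}
An irreducible curve of degree $e$ in $\mathbb{A}^m_\QQ$, $m\geq2$, has $O_m(e^3T^{1/e}(\log T+e))$ integral points in the box $[-T,T]^m$, for $T\geq1$.
\end{theorem}

\section{The split Thue equation}\label{sec-split}

We fix $n$ and $\eps$, and assume that $A$ is large in terms of $n$. Implied constants in this section depend only on $n$. Put
$$f(X)=\prod_{i=1}^n(X-a_i),\qquad F(X)=F(X,1)=f(X)+\eps.$$

Since $|f'(a_j)|\geq A/2$, the two values $f(a_j\pm\frac13)$ have opposite signs and exceed $1$ in absolute value. Thus $F$ has distinct real roots $\alpha_1,\dots,\alpha_n$ with $|\alpha_j-a_j|<\frac13$.

The polynomial $F$ is irreducible. Indeed, suppose that $F=g_1g_2$ with monic $g_1,g_2\in\ZZ[X]$ of degree less than $n$. Then $g_1(a_i)=\eps g_2(a_i)$ for all $i$. Hence $g_1=\eps g_2$, and $F$ has a multiple root, a contradiction.

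Let $\alpha$ be the class of $X$ modulo $F$. For $\xi\in\ZZ[\alpha]$ we write $\xi_j$ for its value at $\alpha_j$. The elements $\alpha-a_i$ are units with product $-\eps$. Therefore
\begin{equation}\label{eq-monomial}
\prod_i(\alpha_j-a_i)^{b_i}=(-\eps)^{b_j}\prod_{i\neq j}(\alpha_j-a_i)^{b_i-b_j}\qquad(b\in\ZZ^n).
\end{equation}

\begin{lemma}\label{lem-index}
The regulator of $\QQ(\alpha)$ is $O((\log A)^{n-1})$. There is an integer $N\geq1$, depending only on $n$, such that every unit $\xi$ of $\ZZ[\alpha]$ satisfies
$$\xi^N=\prod_i(\alpha-a_i)^{B_i}\quad\text{with integers}\quad 0\leq B_i\ll\frac{\max_j\big|\log|\xi_j|\big|}{\log A}.$$
\end{lemma}

\begin{proof}
Put $\Log\xi=(\log|\xi_j|)_j$ and $w_{ij}=\log|a_i-a_j|\geq0$. Number the $a_i$ so that $|a_1-a_2|=A$. Then every $a_j$ has distance at least $A/2$ from $a_1$ or from $a_2$. So any two indices are joined by at most three steps with $w_{ij}\geq\log(A/2)$.

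Let $\eta=\prod(\alpha-a_i)^{b_i}$ with $\min b_i=0$ and $\max b_i=M$. By \eqref{eq-monomial},
$$-\sum_jb_j\log|\eta_j|=\sum_{i<j}w_{ij}(b_i-b_j)^2+O(M^2)\gg M^2\log A.$$
Hence
\begin{equation}\label{eq-lower}
\|\Log\eta\|\gg M\log A.
\end{equation}
The vectors $\Log(\alpha-a_i)$ have length $O(\log A)$. By \eqref{eq-lower} they span a lattice of rank $n-1$, and its covolume is $O((\log A)^{n-1})$. This bounds the regulator.

A unit $\xi\neq\pm1$ of $\ZZ[\alpha]$ equals $g(\alpha)$, where $g\in\ZZ[X]$ has degree $m-1$ and $2\leq m\leq n$. We apply \eqref{eq-lagrange} to $\alpha_1,\dots,\alpha_m$. All denominators are $\gg A$ in absolute value, so $\max|\xi_j|\gg A$. By Minkowski's theorem, $\Log\ZZ[\alpha]^*$ has covolume $\gg(\log A)^{n-1}$.

Thus $-1$ and the $\alpha-a_i$ generate a subgroup of bounded index. Let $N/2$ be a common multiple of the possible indices. Then $\xi^{N/2}=\pm\eta$ with $\eta$ as above. We square this and use \eqref{eq-lower}.
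\end{proof}

Let $(x,y)$ be a non-trivial solution. The integers $x-a_iy$ are non-zero, because $\gcd(x,y)=1$. One of them is at least $A|y|/2$ in absolute value, while their product is at most $2|y|^n$ in absolute value. Hence
\begin{equation}\label{eq-ylarge}
|y|^{n-1}\geq A/4.
\end{equation}
The element $\beta=y\alpha-x$ is a unit. If $|\beta_j|$ is minimal, then $\beta_l-\beta_j=y(\alpha_l-\alpha_j)$ gives
\begin{equation}\label{eq-beta}
|\beta_j|\leq1,\qquad|y|/6\leq|\beta_l|\ll A|y|\quad(l\neq j).
\end{equation}

\subsection{An upper bound for $|y|$}

Siegel's identity states that
\begin{equation}\label{eq-siegel}
z=\frac{\beta_2(\alpha_1-\alpha_3)}{\beta_1(\alpha_2-\alpha_3)}\quad\text{satisfies}\quad 1-z=\frac{\beta_3(\alpha_2-\alpha_1)}{\beta_1(\alpha_2-\alpha_3)}.
\end{equation}
The following application of $(*)$ is standard; compare \cite[Section~7]{large}.

\begin{lemma}\label{lem-vojta}
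Assume $(*)$. Then $\log|y|\ll\log A$.
\end{lemma}

\begin{proof}
Number the roots so that $|\beta_1|$ is minimal. By \eqref{eq-beta} we have $|z|\gg|y|/A$. The field $E=\QQ(\alpha_1,\alpha_2,\alpha_3)$ has degree at most $n^3$, and its discriminant divides a bounded power of $\disc F$. By \eqref{eq-siegel}, both $z$ and $1-z$ are units at the primes not dividing $\disc F$. As $\log|\disc F|\ll\log A$, we get $h(z)\ll\log A$. Finally, $\log|z|\leq n^3h(z)$.
\end{proof}

\subsection{Reduction to curves}

We now translate so that $a_1=0$. For $B\in\ZZ_{\geq0}^n$, let $V_B\subset\mathbb{A}^{n+1}_\QQ$ be the closed set of all $(a_2,\dots,a_n,x,y)$ with $F(x,y)^2=1$ and
\begin{equation}\label{eq-VB}
(yX-x)^N\prod_i(X-a_i)^{B_i}\equiv1\pmod{F(X)}.
\end{equation}
The next lemma will control its dimension.

\begin{lemma}\label{lem-rigid}
Let $K$ be a field of characteristic $0$ with a derivation $\partial$, extended to $\overline K$. Let $a_1=0,a_2,\dots,a_n,x,y\in K$ satisfy \eqref{eq-main}. Assume that the $a_i$ are distinct and that $F$ has distinct roots $\alpha_j$. Let
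$$\Gamma=(yX-x)^M\prod_i(X-a_i)^{B_i}$$
with integers $M,B_i\geq0$. Suppose that $M\,\partial y=0$ and that $\partial(\Gamma(\alpha_j))=0$ for all $j$. Then either $\partial a_i=0$ for all $i$, or $f,\Gamma\in K[g]$ for some $g\in K[X]$ of degree at least~$2$.
\end{lemma}

\begin{proof}
We write $P^\partial$ for the result of applying $\partial$ to the coefficients of $P$. Put $J=f'\Gamma^\partial-\Gamma'f^\partial$. Since $M\,\partial y=0$, logarithmic differentiation gives
$$\frac{J}{f\Gamma}=\sum_{i\neq l}B_l\frac{\partial a_i-\partial a_l}{(X-a_i)(X-a_l)}+M\sum_i\frac{y\,\partial a_i-\partial x}{(X-a_i)(yX-x)}.$$
Hence $(yX-x)J/\Gamma$ is a polynomial of degree at most $n-1$. From $f(\alpha_j)=-\eps$ we get $\partial\alpha_j=-f^\partial(\alpha_j)/f'(\alpha_j)$, and so
$$J(\alpha_j)=f'(\alpha_j)\,\partial(\Gamma(\alpha_j))=0.$$
As $\Gamma(\alpha_j)\neq0$, our polynomial has $n$ zeros. Thus $J=0$.

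Put $v=f^\partial/f'$, and extend $\partial$ to $K(X)$ by $\partial X=-v$. This derivation annihilates $f$. Since $J=0$, it also annihilates $\Gamma$. So it maps $K[f,\Gamma]$ into itself.

Suppose that there is no $g$ as in the statement. By Lemma~\ref{lem-luroth} we have $K(f,\Gamma)=K(X)$, so the integral closure of $K[f,\Gamma]$ is $K[X]$. Lemma~\ref{lem-seid} yields $v\in K[X]$. As $\deg f^\partial\leq\deg f'$, we have $v\in K$. Evaluating at $a_i$ gives $v=-\partial a_i$ for every $i$, and $a_1=0$ gives $v=0$.
\end{proof}

\begin{prop}\label{prop-curves}
Every non-trivial solution with $a_1=0$ and $A$ large lies on some $V_B$ with
$$\max B_i\ll1+\frac{\log|y|}{\log A}.$$
Every $\QQ$-irreducible component $Z$ of $V_B$ that contains such a solution has dimension at most $1$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq-beta} and Lemma~\ref{lem-index}, applied to $\beta^{-1}$.

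The functions
$$y,\qquad a_i-a_j\ \ (i\neq j),\qquad\disc F,\qquad x-a_iy,\qquad nx-y\sum a_i$$
do not vanish at the solution. For the last one, note that $y\nmid n$ by \eqref{eq-ylarge}. So they are non-zero in $K=\QQ(Z)$.

Let $\Gamma\in K[X]$ be the left side of \eqref{eq-VB}, and put $u=x/y$. Suppose that $f,\Gamma\in K[g]$ with $\deg g=k\geq2$. If $u'\in\overline K$ satisfies $g(u')=g(u)$, then $\Gamma(u')=0$ and $f(u')=f(u)\neq0$. This forces $u'=u$. Hence $g-g(u)$ is a constant multiple of $(X-u)^k$, and $f$ is a polynomial in $(X-u)^k$. But then $\sum(a_i-u)=0$, which we have excluded.

By Lemma~\ref{lem-rigid}, every derivation of $K$ that annihilates $y$ annihilates all $a_i$. It also annihilates $x$, which is algebraic over $\QQ(a_2,\dots,a_n,y)$. Therefore $K$ is algebraic over $\QQ(y)$.
\end{proof}

\section{Solving the equation along the remaining curves}\label{sec-curve}

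This section is devoted to the following statement.

\begin{prop}\label{prop-functional}
Let $\OO$ be a Siegel ring. Let $a_1,\dots,a_n\in\OO$ be distinct, with not all differences constant. Let $(x,y)\in\OO^2$ be a solution of \eqref{eq-main} with $y$ non-constant. Then it is equivalent to an entry of \eqref{eq-table}, where the translation used is by some $-a_i$, and $a$ is a difference $a_i-a_j$.
\end{prop}

If $n=3$, we may assume that $\eps=1$. For $i\neq j$ we now put
$$w_{ij}=\deg(a_i-a_j)\geq0,\qquad d=\max w_{ij}>0.$$
If $w_{il}=d$, then every other index $j$ has $w_{ij}=d$ or $w_{lj}=d$. So the graph with $w_{ij}$ edges between $i$ and $j$ is connected, and $\deg f'(a_j)\geq d$ for all $j$. Hensel's lemma, applied to
$$\frac{F(a_j+X)}{f'(a_j)}=\frac{\eps}{f'(a_j)}+X\prod_{i\neq j}\Big(1+\frac{X}{a_j-a_i}\Big),$$
gives a root $\alpha_j\in\RR((1/t))$ of $F$ with
\begin{equation}\label{eq-roots}
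\deg(\alpha_j-a_j)=-\deg f'(a_j)\leq-d.
\end{equation}
In particular, $\deg(\alpha_j-a_i)=\deg(\alpha_j-\alpha_i)=w_{ij}$ for $i\neq j$. As before, we write $\OO[\alpha]=\OO[X]/(F)$, and $\xi_j$ is the value of $\xi$ at $\alpha_j$.

\subsection{The exponents}

\begin{lemma}\label{lem-units}
Every unit $\xi$ of $\OO[\alpha]$ equals $c\prod(\alpha-a_i)^{b_i}$ with $c\in\QQ^*$ and $b\in\ZZ^n$.
\end{lemma}

\begin{proof}
The norm of $\xi$ is a unit of $\OO$, so the numbers $E_j=\deg\xi_j$ have sum $0$. By \eqref{eq-monomial}, multiplying $\xi$ by $\prod(\alpha-a_i)^{b_i}$ changes $E$ exactly as in Lemma~\ref{lem-bn}. So we may assume that $E$ itself satisfies (a) or (b) of that lemma.

Write $\xi=g(\alpha)$, where $g\in\OO[X]$ has degree $m-1<n$ in $X$. We compute its leading coefficient from \eqref{eq-lagrange} with $z_j=\alpha_j$. In case (b), every term has negative degree, which is impossible. In case (a) we have $E=0$, and we number the indices so that $w_{12}=d$. If $m\geq2$, every term again has negative degree. Hence $m=1$, and $\xi\in\OO$ has degree $0$.
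\end{proof}

Let $\beta=y\alpha-x$. The degrees of the $\beta_j$ have sum $0$, so we may assume that $\deg\beta_1\leq0$. We translate so that $a_1=0$, and put
$$W=\sum_{j\geq2}\deg a_j=-\deg\alpha_1.$$
From $\beta_j-\beta_1=y(\alpha_j-\alpha_1)$ we get $\deg\beta_j=\deg y+\deg a_j$ for $j\geq2$. Consider the unit
$$\gamma=\frac\beta\alpha=y-\frac x\alpha=c\prod_i(\alpha-a_i)^{b_i}.$$
We have $\deg\gamma_j=\deg y$ for $j\geq2$, and therefore $\deg\gamma_1<0$. With $u=x/y$, this gives
\begin{equation}\label{eq-gamma}
u=\alpha_1(1+o(1)),\qquad\frac{\gamma_j}{y}=1-\frac{u}{\alpha_j}=1+O(t^{-W-\deg a_j})\quad(j\geq2).
\end{equation}

Let $0\leq D_1<\dots<D_s=d$ be the distinct degrees of $a_2,\dots,a_n$. An index $j\geq2$ has \emph{level} $k$ if $\deg a_j=D_k$, and the index $1$ has level $0$. Let $m_k$ be the number of indices of level $k$, and put
$$n_k=1+m_1+\dots+m_k,\qquad M_k=\sum_{r>k}m_rD_r.$$
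We define positive numbers $p_k,q_k$ by $p=p_s=(\deg y)/d$ and, for $1\leq k<s$, by
\begin{equation}\label{eq-rec}
q_k=p_{k+1}\frac{D_{k+1}-D_k}{n_kD_k+M_k},\qquad p_k=p_{k+1}+n_kq_k.
\end{equation}

\begin{lemma}\label{lem-exponents}
If $j$ has level $k\geq1$, then $b_j=b_1-p_1+q_1+\dots+q_{k-1}$, and $p_k$ is the sum of $b_i-b_j$ over all $i$ of lower level. All $p_k$ and $q_k$ are positive integers, and
\begin{equation}\label{eq-degy}
pd=\deg y=p_1D_1+\sum_{k<s}q_kM_k.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-monomial}, the vector $b$ satisfies
$$\sum_{i\neq j}w_{ij}(b_i-b_j)=\deg y\qquad(j\geq2).$$
As the graph is connected, this system has only one real solution with a given $b_1$. So it suffices to check that the stated values solve it.

For these values, induction on $k$ with $p_{k+1}=p_k-n_kq_k$ shows that $p_k$ is the stated sum. If $i$ and $j$ have different levels, the larger being $r$, then $w_{ij}=D_r$. Hence, for $j$ of level $k$, the left side of the system is
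$$p_kD_k+\sum_{k\leq r<s}q_rM_r.$$
For $k=s$ this equals $\deg y$. It does not depend on $k$, because \eqref{eq-rec} gives $p_kD_k+q_kM_k=p_{k+1}D_{k+1}$. Integrality follows from $b\in\ZZ^n$.
\end{proof}

\begin{lemma}\label{lem-levels}
\begin{itemize}
\item[(a)] We have $m_k\leq2$. If two indices $j\neq l$ have level $k$, then $a_j/a_l=-1+o(1)$ and $p_k$ is even.
\item[(b)] If $m_1=2$, $m_2=1$ and $D_1>0$, then $D_2\leq2D_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $j\neq l$ have level $k$, so that $b_j=b_l$. Put $z=\alpha_j/\alpha_l-1$. Then $-D_k\leq\deg z\leq0$. By \eqref{eq-monomial} and \eqref{eq-gamma},
\begin{equation}\label{eq-ratio}
\frac{\gamma_j}{\gamma_l}=\prod_i\Big(1+z\frac{\alpha_l}{\alpha_l-a_i}\Big)^{b_i-b_j}=1+O(t^{-W-D_k}),
\end{equation}
where $i$ runs over the other levels. The fraction $\alpha_l/(\alpha_l-a_i)$ is $1+o(1)$ for lower levels and $o(1)$ for higher ones.

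If $\deg z<0$, the product is $1+p_kz(1+o(1))$, which contradicts \eqref{eq-ratio}. Hence $\deg z=0$. The constant term $\rho$ of $\alpha_j/\alpha_l$ is then a real number with $\rho\neq1$ and $\rho^{p_k}=1$. So $\rho=-1$ and $p_k$ is even. Three indices cannot have pairwise ratio $-1+o(1)$, and (a) follows.

For (b) take $k=1$. The factors of higher level in \eqref{eq-ratio} multiply to $1$ plus a series of exact degree $D_1-D_2>-W$. The remaining factor is $(-\alpha_j/\alpha_l)^{p_1}$. Hence $\deg(\alpha_j+\alpha_l)=2D_1-D_2$. This exceeds $-d$, so by \eqref{eq-roots} it is also the degree of $a_j+a_l\in\OO$. Therefore it is non-negative.
\end{proof}

\subsection{An upper bound for the degree}

\begin{lemma}\label{lem-degree}
We have $pd=\deg y\leq W+2d$.
\end{lemma}

\begin{proof}
Let $\partial=\omega t\,d/dt$. For $k\geq0$ we have
$$\sum_j\alpha_j^k\,\partial\alpha_j=\frac1{k+1}\,\partial\sum_j\alpha_j^{k+1}\in\OO.$$
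Hence $\sum_j\xi_j\,\partial\eta_j\in\OO$ for all $\xi,\eta\in\OO[\alpha]$.

Put $\lambda_j=\partial\beta_j/\beta_j$ and $\mu_j=\alpha_j\lambda_j-\partial\alpha_j$. Differentiating $\beta_j=y\alpha_j-x$ gives
\begin{equation}\label{eq-diff}
y\mu_j-x\lambda_j=\alpha_j\,\partial y-\partial x.
\end{equation}
For a vector $z=(z_1,\dots,z_n)$, let
$$\Delta(z)=\det\sum_{j=1}^n\begin{pmatrix}1\\ \alpha_j\\ 1/\alpha_j\end{pmatrix}\begin{pmatrix}1&\alpha_j&z_j\end{pmatrix}.$$
Since $\alpha$ and $\beta$ are units, $\Delta(\lambda)$ and $\Delta(\mu)$ lie in $\OO$. The function $\Delta$ is linear and vanishes on $(1)_j$ and $(\alpha_j)_j$. So \eqref{eq-diff} gives $y\Delta(\mu)=x\Delta(\lambda)$. As $x^n\equiv\pm1\pmod y$, we conclude that $y$ divides $\Delta(\lambda)$. It remains to show that $\Delta(\lambda)$ is non-zero of degree $W+2d$.

We have $\lambda_j=\omega\deg\beta_j+o(1)$. For $j\geq2$, put $\nu_j=\deg\beta_j-\deg\beta_1>0$, and let $\rho_j$ be the coefficient of $t^d$ in $a_j$. We expand $\Delta(\lambda)$ by the Cauchy--Binet formula. A triple of indices not containing $1$ contributes $O(t^{2d})$. The triple $(1,j,l)$ contributes
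$$\Big(\frac{\alpha_l-\alpha_j}{\alpha_1}+O(t^d)\Big)\Big(\omega(\rho_j\nu_l-\rho_l\nu_j)t^d+o(t^d)\Big).$$
Thus
$$\alpha_1\Delta(\lambda)=-\omega t^{2d}\sum_{2\leq j<l}(\rho_j-\rho_l)(\rho_j\nu_l-\rho_l\nu_j)+o(t^{2d}).$$
If $\rho_j\rho_l\neq0$, then $\nu_j=\nu_l$. So every summand is non-negative, and it is positive if $\rho_j\neq\rho_l$. The numbers $\rho_2,\dots,\rho_n$ are not all zero, and by Lemma~\ref{lem-levels}(a) they are not all equal. Hence the sum is positive.
\end{proof}

\subsection{The case $s\geq3$}

We show that this case does not occur. Since $W=m_1D_1+M_1$, equation \eqref{eq-degy} and Lemma~\ref{lem-degree} give
\begin{equation}\label{eq-key}
pd-W=(p_1-m_1)D_1+(q_1-1)M_1+\sum_{k=2}^{s-1}q_kM_k\leq2d.
\end{equation}
Here $p_1>m_1$ by \eqref{eq-rec}, and $M_1>\dots>M_{s-1}=m_sd$. Hence $s=3$, $q_1=1$ and $q_2m_3\leq2$.

Suppose that $q_2m_3=2$. Then $D_1=0$ and $pd=W+2d=(m_3+2)d+m_2D_2$. As $p$ is an integer, we get $m_2=2$, $D_2=d/2$ and $p=m_3+3$. For $m_3=2$, this makes $p$ odd, contrary to Lemma~\ref{lem-levels}(a). For $m_3=1$, formula \eqref{eq-rec} gives $q_2=4/(n+1)\neq2$.

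Therefore $q_2=m_3=1$ and $n=m_1+m_2+2$. From \eqref{eq-rec} and \eqref{eq-key} we obtain
$$p_2=p+n-1,\quad p_1=p+n+m_1,\quad D_2=\frac{(p-1)d}{p+n-1},\quad D_1\leq\frac d{p+n}.$$
Lemma~\ref{lem-degree} then gives
$$p-3\leq\frac{m_1D_1+m_2D_2}{d}\leq\frac{m_1+m_2(p-1)}{m_1+m_2+p+1}.$$
The right side is less than $2$, and it is less than $1$ if $p=4$. So $p\leq3$. By \eqref{eq-degy} we have $(p-2)d=p_1D_1+m_2D_2>0$, whence $p=3$. Three possibilities remain.
\begin{itemize}
\item If $m_2=2$, then $p_2=m_1+6$ is even. So $m_1=2$ and $p_1=11$, contrary to Lemma~\ref{lem-levels}(a).
\item If $m_2=1$ and $m_1=2$, then $D_2=2d/7$ and $D_1=d/14$, contrary to Lemma~\ref{lem-levels}(b).
\item If $m_1=m_2=1$, then $n=4$ and $p_1=8$. We may assume that $a_2,a_3,a_4$ have degrees $D,4D,12D$, where $D=d/12$.
\end{itemize}

In the last case, $\gamma=c\,\alpha^8(\alpha-a_3)(\alpha-a_4)^2$ for some $c\in\QQ^*$. By \eqref{eq-monomial}, up to factors $1+O(t^{-8D})$, the values $\gamma_2,\gamma_3,\gamma_4$ are
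$$c\,a_2^8(a_2-a_3)a_4^2,\qquad\frac{\eps c\,a_3^7a_4}{a_3-a_2},\qquad c\,a_4^3.$$
By \eqref{eq-gamma} we have $\gamma_2^2=\gamma_3\gamma_4(1+O(t^{-17D}))$, and so
$$(a_3/a_2^4)^4=\eps(1-a_2/a_3)^3+O(t^{-8D}).$$
Hence $\eps=1$ and $a_3=\sigma a_2^4(1-a_2/a_3)^{3/4}+O(t^{-4D})$ with $\sigma=\pm1$. Expanding this, we find
$$a_3-\sigma a_2^4+\tfrac34a_2=-\tfrac{21}{32}\sigma a_2^{-2}+O(t^{-4D}).$$
This is a non-zero element of $\OO$ of negative degree, a contradiction.

\medskip

From now on $s\leq2$. If $s=2$, let $g$ be the product of the $X-a_j$ of level $1$, and let $q=q_1$. If $s=1$, let $g=1$ and $q=1$. Let $m$ be the degree of $g$ in $X$, and let $m'=m_s$, so that $n=1+m+m'\leq5$. We normalize $b$ to vanish on level $s$. Then Lemma~\ref{lem-exponents} gives
\begin{equation}\label{eq-two}
y\alpha-x=c\,\frac{\alpha^e}{g(\alpha)^q},\qquad e=p+mq+1,
\end{equation}
and taking norms shows that $c=\pm1$. For $s=2$, formula \eqref{eq-rec} becomes
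\begin{equation}\label{eq-D1}
D_1=\frac{p-m'q}{p+(m+1)q}\,d,\qquad p_1=p+(m+1)q.
\end{equation}

\subsection{The case $s=2$, $D_1=0$}

Here $g\in\QQ[X]$, $p=m'q$ and $W=m'd$. Thus $\gamma=c\,\theta^q$ with $\theta=\alpha^{n-1}/g(\alpha)$. We take $q$-th roots in \eqref{eq-gamma}. This gives a series $\vartheta$ of degree $W$ and signs $\sigma_j$ with
\begin{equation}\label{eq-theta}
\theta_j=\sigma_j\Big(\vartheta-\frac{\vartheta u}{q\alpha_j}\Big)+o(1)\qquad(j\geq2).
\end{equation}

Let $Q\in\QQ[X]$ be the polynomial part of $X^{n-1}/g$. It is monic of degree $m'$. For $j$ of level $2$ we have $\deg(\alpha_j-a_j)=-(n-1)d$, and so $\theta_j=Q(a_j)+o(1)$. By Lemma~\ref{lem-levels}(a), these values have the same leading term. Hence we may take $\sigma_j=1$ on level $2$, and then $Q(a_j)=\vartheta+o(1)$. It follows that $\tau=Q(a_j)\in\OO$ is the same for all $j$ of level $2$. Therefore $f=Xg\cdot(Q-\tau)$, that is,
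$$\alpha g(\alpha)(\tau-Q(\alpha))=\eps.$$

At $\alpha_1$, this relation and \eqref{eq-gamma} give $\vartheta u=\eps/g(0)+o(1)$. Now let $a=a_j$ be a root of $g$. At $\alpha_j$, the relation gives $(\alpha_j-a)\tau=\eps/(ag'(a))+o(1)$. We insert this into $\theta=\eps\alpha^n(\tau-Q(\alpha))$ and compare with \eqref{eq-theta}:
$$\eps a^n(\tau-Q(a))+\frac{na^{n-2}}{g'(a)}=\sigma_j\Big(\tau-\frac{\eps}{q\,a\,g(0)}\Big)+o(1).$$
The leading terms show that $\sigma_j=\eps a^n$. Hence every root of $g$ is $\pm1$, and $Q\in\ZZ[X]$. The remaining terms give
$$\Big|Q(a)-\frac{\eps n}{g'(a)}\Big|=\frac1q.$$

If $n=5$, then $g=X^2-1$ and $Q=X^2+1$. For $a=-\eps$ the left side is $9/2$, which is impossible. If $n\leq4$, then either $g'(a)=1$, or $n=4$ and $g'(a)=\pm2$. So the left side is an integer, and $q=1$.

Now $e=n$, and \eqref{eq-two} turns into the polynomial identity
$$X^n-F(X)=\pm(yX-x)g(X).$$
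It shows that $a^n=\eps$ for every root $a$ of $g$. If $m'=2$, it also shows that $\sum a_i=0$. Moreover, it determines $\pm(x,y)$. For $(m,m')=(1,1),(2,1),(1,2)$ we obtain, up to equivalence, the families I, IV and V.

\subsection{The remaining cases}

If $s=1$, then $n=3$ and $p\in\{2,4\}$, by Lemmas~\ref{lem-levels} and~\ref{lem-degree}.

Let $s=2$ and $D_1>0$. Then $p>m'q$ by \eqref{eq-D1}, and $p<m+m'+2$ by Lemma~\ref{lem-degree}.
\begin{itemize}
\item If $m'=2$, then $p$ is even, so $(p,q)=(4,1)$. The value $m=2$ would give $p_1=7$, contrary to Lemma~\ref{lem-levels}(a). So $m=1$ and $n=4$.
\item If $m'=1$ and $m=2$, then Lemma~\ref{lem-levels}(b) and \eqref{eq-D1} give $p\geq5q$, which is too large.
\item If $m'=m=1$, then $n=3$ and $(p,q)$ is $(2,1)$, $(3,1)$ or $(3,2)$.
\end{itemize}

Let $P$ be a polynomial of degree at most $n-3$ in $X$. By \eqref{eq-lagrange} we have $\sum_jP(\alpha_j)\beta_j/F'(\alpha_j)=0$. In view of \eqref{eq-two}, the residues of
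\begin{equation}\label{eq-res}
\frac{P(X)X^e}{g(X)^qF(X)}
\end{equation}
at the roots of $F$ add up to $0$. Thus its residues at the roots of $g$ add up to the coefficient of $X^{-1}$ in its expansion at infinity.

For $n=4$, write $(a_1,\dots,a_4)=(0,a,b,b')$ with $\deg a=D_1=d/3$. Put $z=b+b'$. By Lemma~\ref{lem-levels}(a) we have $z=o(t^d)$. Taking $P=g$ in \eqref{eq-res}, we see that the complete symmetric polynomial of degree $3$ in $a,b,b'$ vanishes. This means that
$$bb'(2z+a)=(z+a)(z^2+a^2).$$
If $\deg z>d/3$, the left side has the larger degree. Otherwise, the right side is $O(t^d)$. Since $\deg bb'=2d$, this forces $a=-2z$, then $5z^3=0$, and so $a=0$. Both are impossible.

For $n=3$, write $(a_1,a_2,a_3)=(0,a,b)$ with $0<\deg a\leq\deg b$, and recall that $\eps=1$. Taking $P=1$, we get the following relations.
$$\begin{array}{c|c|l}
s&(p,q)&\text{relation}\\
\hline
1&(2,1)&0=a+b\\
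1&(4,1)&0=(a+b)(a^2+b^2)-1\\
2&(2,1)&a^4=2a+b\\
2&(3,1)&a^5=3a^2+2ab+b^2\\
2&(3,2)&6a^5-a^7(a-b)=6a^2+3ab+b^2
\end{array}$$

The first and third rows give the families II and III. The values of $\pm(x,y)$ follow from \eqref{eq-two}, which reads $\pm(y\alpha-x)=\alpha^3$ and $\pm(y\alpha-x)=\alpha^4/(\alpha-a)$, respectively.

The second row is impossible, because $\deg(a^2+b^2)=2d>0$. The fourth row says that $(1+b/a)^2=a^3-2$. It would parametrize an elliptic curve by rational functions of $t$, which is also impossible.

In the fifth row, $w=2b/a+3-a^6$ satisfies
$$(w-a^6+5)(w+a^6-5)=24a^3-40.$$
Since $\OO$ is integrally closed, we have $w\in\OO$. Both factors are non-zero, and one of them has degree at least $6\deg a$. But their product has degree $3\deg a$. This contradiction completes the proof of Proposition~\ref{prop-functional}.\qed

\section{Proofs of the theorems}\label{sec-proofs}

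Throughout, we fix $\eps$ and translate so that $a_1=0$.

\begin{proof}[Proof of Theorem~\ref{theo-poly}]
Suppose that there are sporadic solutions with $|y|\leq A^C$ and $A$ arbitrarily large. By Proposition~\ref{prop-curves}, those with $A$ large lie on finitely many $V_B$, and on components of dimension at most $1$. So one irreducible curve $Z$ contains such solutions with $A$ arbitrarily large.

On $Z$, the functions $a_i$ are distinct and not all constant. By \eqref{eq-ylarge}, the function $y$ is not constant. By Theorem~\ref{theo-siegel}, the ring $\QQ[Z]$ is contained in a Siegel ring, so Proposition~\ref{prop-functional} applies. Its conclusion consists of polynomial identities in the $a_i$, $x$ and $y$, and these hold at every point of $Z$. Hence no solution on $Z$ is sporadic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-all}]
Combine Theorem~\ref{theo-poly} with Lemma~\ref{lem-vojta}.
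\end{proof}

For a component $Z$ of $V_B$, let $Z'$ be the closure of its projection to the coordinates $(a_2,\dots,a_n)$.

\begin{lemma}\label{lem-lowdegree}
For every $e\geq1$ there is a constant $C(n,e)$, independent of $B$, with the following property. If a non-trivial solution with $A$ large lies on a component $Z$ of $V_B$, and $Z'$ is a curve of degree at most $e$, then $|y|\leq A^{C(n,e)}$.
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $n$ and $e$. By Proposition~\ref{prop-curves}, $Z$ is a curve. We work in an algebraic closure of $K=\QQ(Z)$.

The field $L_0=\overline\QQ(a_2,\dots,a_n,\alpha_1,\dots,\alpha_n)$ is the function field of a space curve of bounded degree, so its genus is bounded. The units $\alpha_j-a_i$ have zeros and poles only at the poles of $a_2,\dots,a_n$. By \eqref{eq-VB}, the field $L=L_0(\beta_1,\dots,\beta_n)$ is a Kummer extension of bounded degree that is unramified elsewhere. So $L$ has bounded genus as well.

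We apply Lemma~\ref{lem-mason} to \eqref{eq-siegel}, for every numbering of the roots. It shows that the functions $\beta_i/\beta_j\in L$ have bounded degree. Since $\prod\beta_j=\pm1$, so do the $\beta_j$.

By \eqref{eq-VB}, the vector of divisors $(\operatorname{div}\beta_j)_j$ is a rational linear combination of the $n$ vectors $(\operatorname{div}(\alpha_j-a_i))_j$. All these divisors have bounded coefficients. By Cramer's rule, there are bounded integers $N'>0$ and $B'_i$ such that
$$\xi=\beta^{N'}\prod_i(\alpha-a_i)^{B'_i}$$
has constant values $\xi_j\in\overline\QQ$.

Choose an even $k$ such that all $C_i=N'B_i-NB'_i+k$ are non-negative, and put $\Gamma=\prod(X-a_i)^{C_i}$. By \eqref{eq-VB} we have $\Gamma(\alpha)=\xi^{-N}$ on all of $Z$. We apply Lemma~\ref{lem-rigid} with $M=0$ and a non-zero derivation of $K$. Some $a_i$ is transcendental, so $f,\Gamma\in K[g]$ with $\deg g\geq2$. Hence $\prod_j(X-\Gamma(\alpha_j))$ is the $(\deg g)$-th power of a monic polynomial. This is a closed condition, so it holds at every point of $Z$.

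At the given solution, choose $j$ with $|\beta_j|$ minimal. There is then an index $l\neq j$ with $\Gamma(\alpha_l)=\Gamma(\alpha_j)$, and thus $|\xi_l|=|\xi_j|$. So $|\beta_l/\beta_j|$ is at most a bounded power of $A$. By \eqref{eq-beta}, it is at least $|y|/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-count}]
We may discard the finitely many tuples with $A$ below any bound depending on $n$ and $\delta$. Theorem~\ref{theo-bugy} and Lemma~\ref{lem-index} give $\log|y|\ll(\log A)^{2n}$. By Proposition~\ref{prop-curves}, all solutions in question lie on sets $V_B$ with $\max B_i\ll(\log T)^{2n}$.

There are $(\log T)^{O(1)}$ such vectors $B$, and each $V_B$ is defined by equations of degree $(\log T)^{O(1)}$. By B\'ezout's inequality, the solutions lie on $(\log T)^{O(1)}$ components $Z$, each of degree $(\log T)^{O(1)}$ and of dimension at most $1$.

If $Z'$ has dimension $0$, it contributes at most one tuple. If $Z'$ is a curve of degree greater than $2/\delta$, it contributes $T^{\delta/2}(\log T)^{O(1)}$ tuples, by Theorem~\ref{theo-ccdn}. If $Z'$ is a curve of degree at most $2/\delta$, then Lemma~\ref{lem-lowdegree} and Theorem~\ref{theo-poly} bound $A$ in terms of $n$ and $\delta$ at every sporadic solution on $Z$. In total we get $O(T^\delta)$ tuples.
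\end{proof}

\end{document}
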